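\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.3in]{geometry}
\usepackage[boxruled,linesnumbered]{algorithm2e}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Empirical Bayes without shape constraints\\ and the extrapolation of learning curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many prediction problems consist of a large number $m$ of related tasks, each with a small number $n$ of labelled examples. Empirical Bayes methods try to learn the Bayes predictor from such data. That predictor depends on the joint law of $n+1$ examples, while the data reveal only the law of $n$. For binary labels, the resulting loss is known to be exponentially small when the regression functions are constant or monotone, and it has been an open question whether a shape constraint is needed. We show that none is needed. For every covariate distribution and every prior on measurable regression functions, the loss is at most $2^{-n/2}$, and it can be as large as $2^{-n-o(n)}$. We then determine how far beyond $n$ one can extrapolate. The mean of any bounded statistic of $n+k$ examples, such as the risk of a learning algorithm, can be estimated at a nearly parametric rate, up to an exponentially small bias, whenever $k\le c\min\{n,\log m\}$. The estimator does not use the covariate distribution, and its guarantee also holds for deterministic tasks. Once $k\ge C\min\{n,\log m\}$, it is in general impossible even to choose the better of two given algorithms.
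\end{abstract}

\section{Introduction}

We consider $m$ binary regression problems, called tasks, each observed through $n$ labelled examples. The examples $Z_{il}=(X_{il},Y_{il})$ are independent and satisfy
\begin{equation}\label{eq:model}
X_{il}\sim\rho,\qquad Y_{il}\mid X_{il}\sim\mathrm{Bernoulli}(\theta_i(X_{il})),\qquad i=1,\dots,m,\quad l=1,\dots,n.
\end{equation}
The covariate law $\rho$ is shared by the tasks and lives on an arbitrary measurable space $\mathcal X$. The regression functions $\theta_i:\mathcal X\to[0,1]$ are only assumed to be measurable. Neither $\rho$ nor the $\theta_i$ are known.

An empirical Bayes analysis \citep{robbins1956} treats the $\theta_i$ as independent draws from an unknown prior $G$. Write $P_G^N$ for the marginal law of $N$ examples from one task. A predictor $h$ based on $N$ examples maps $(Z_1,\dots,Z_N,X_{N+1})$ to $[0,1]$. Its risk, and the Bayes predictor that minimizes it, are
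\begin{equation}\label{eq:risk}
R_G(h)=\E_G\big[(Y_{N+1}-h)^2\big],\qquad h_G=\E_G[Y_{N+1}\mid Z_1,\dots,Z_N,X_{N+1}].
\end{equation}
An analyst who wants to use all the labels of a task needs $h_G$ for $N=n$, and this is a functional of $P_G^{n+1}$. Even infinitely many tasks reveal only $P_G^n$. Following \citet{liyang2026}, we measure the damage by the worst-case \emph{identification regret}
\begin{equation}\label{eq:reg}
\Reg_n(\rho)=\sup_G\ \inf_h\ \sup_{G':\,P_{G'}^n=P_G^n}\big\{R_{G'}(h)-R_{G'}(h_{G'})\big\},
\end{equation}
where $h$ ranges over predictors based on $n$ examples. They prove the bound $2^{-n}$ when all priors are confined to nondecreasing functions on an interval. They ask what happens without this constraint \citep[Section~6.2]{liyang2026}.

Our answer is that $\Reg_n(\rho)\le 2^{-n/2}$ for every $\rho$, with no restriction on the priors (Theorem~\ref{theo:regret}). This is the first step of a more general extrapolation from $n$ examples to $n+k$. We show in Theorems~\ref{theo:compound} and~\ref{theo:lower} that the number of additional examples about which $m$ tasks are informative, without further assumptions, is
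\begin{equation}\label{eq:horizon}
k\asymp\min\{n,\log m\}.
\end{equation}
Algorithm~\ref{algo} outlines the estimator that reaches this horizon.

\textbf{Comparison with holding out a label.} The usual way around the identification problem is to reserve one observation per task as a response and to learn a predictor from the other $n-1$ \citep{johns1957,aurora2023}. This is harmless when the learning curve is flat near $n$, but in general it is not. If $\theta$ is a uniformly random linear function on $\F_2^n$, the $n$-th example lowers the Bayes risk by an amount bounded away from zero. Our estimator evaluates predictors that use all $n$ examples, and predictors that use more.

\textbf{Comparison with estimating the prior.} One could instead restrict the $\theta_i$ until $G$ is identified. For instance, $d$ examples per task identify a prior on a class of classifiers of VC dimension $d$ \citep{yang2013}. In our setting $G$ is far from identified, and none of our constants involves a dimension or an entropy. If an estimate of $G$ is available, Corollary~\ref{coro:stability} shows that a good fit to $P_G^n$ already makes its predictions accurate at length $n$ and beyond.

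\begin{algorithm}[t]
\caption{\textbf{Estimating the mean of a statistic of $n+k$ examples.}}\label{algo}
\KwIn{Data from \eqref{eq:model}, a statistic $F$, and a window length $L\le n$.}
Split the tasks into groups of at least $4L$ and fewer than $8L$ tasks.\\
For each task, freeze its first $n-L$ examples. Pool its last $L$ covariates with covariates of other tasks in its group to form a population of size $4L^2$.\\
Find a statistic of $L$ draws from this population whose mean is close to that of $F$, with the frozen examples inserted, under every labelling of the population (Lemma~\ref{lemm:kernel}).\\
Evaluate it on the last $L$ examples of the task, and average over tasks.
\end{algorithm}

\subsection{Coins and monotone maps}\label{subsec:coins}

When every $\theta_i$ is constant, \eqref{eq:model} is the binomial empirical Bayes problem. The data determine the first $n$ moments of $G$, and the posterior mean requires one more \citep{robbins1964}. \citet{skibinsky1968} showed that the missing moment costs at most $2^{-n}$. \citet{liyang2026} found that the exact exponential order for coins is $\beta_\star^{-n}$, with $\beta_\star\approx3.583$, and extended the bound $2^{-n}$ to monotone maps.

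These proofs confine the missing moment to a short interval for each fixed value of the covariates. No such argument can work in general. Split $\mathcal X$ into $n+1$ cells, and let $\theta$ be a uniformly random binary labelling of the cells, of even parity under $G$ and of odd parity under $G'$. Then $P_G^n=P_{G'}^n$. Yet whenever $X_1,\dots,X_{n+1}$ fall in different cells, one prior is certain that $Y_{n+1}=0$ and the other that $Y_{n+1}=1$. What we prove is that, for any pair of priors, such covariate configurations are exponentially rare.

\subsection{Relevance to in-context learning}

Networks trained on many short labelled sequences are often interpreted as approximations of $h_G$ \citep{xie2022,mueller2022}. They are then applied to contexts longer than those seen in training. Equation~\eqref{eq:horizon} describes how much of this length generalization can be validated from the training data alone. In the worst case, each doubling of the number of tasks buys a bounded number of additional examples, until the context has grown by a constant factor. Anything beyond that must rest on assumptions about the tasks.

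\subsection{Related work}

\citet{tian2017} study the estimation of a prior on coins. Extrapolation in the sample size is classical for species counts \citep{good1956}, where the horizon is of order $n\log n$ \citep{orlitsky2016}. \citet{cannella2026} study length generalization in empirical Bayes when it is the number of units that grows.

Pairs of distributions with equal low-order marginals also appear in secret sharing, where they are dual to polynomial approximation \citep{bogdanov2016}. For permutation-symmetric distributions, the analogue of coins, \citet{bogdanov2019} show that agreement on $n$ coordinates forces approximate agreement on nearly $n^2$ coordinates. We assume no symmetry, and the horizon is then linear.

Our proofs borrow several standard devices. The identity that expresses the norm of a moment tensor through pairwise inner products underlies the linear programming method for spherical designs \citep{delsarte1977}. The approximation of powers by truncated Chebyshev expansions is as in \citet{newman1976}. The passage from a modulus of continuity to a linear estimator follows \citet{donoho1991} and \citet{polyanskiy2019}. Our counterexamples use parities, the codes of \citet{varshamov1957}, and the scheme of \citet{shamir1979}.

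\section{Oracle extrapolation from the law of one task}\label{sec:oracle}

We begin with an analyst who knows $P_G^n$ exactly, which corresponds to $m=\infty$. Let $\TV(P,P')=\sup_A|P(A)-P'(A)|$. The results of this section are proved in Supplement~\ref{supp:oracle}.

\begin{theo}[Dimension-free identification]\label{theo:ident}
Let $\rho$, $G$ and $G'$ be arbitrary, and suppose that $P_G^n=P_{G'}^n$. Then for $k\ge1$ and $N=n+k$,
\begin{equation}\label{eq:ident}
\TV\big(P_G^N,P_{G'}^N\big)^2\le 2^{1-N}\sum_{i=0}^{k-1}\binom{2N}{i}.
\end{equation}
The right-hand side equals $2^{-n}$ for $k=1$, and it is at most $2^{1-N/300}$ whenever $N\le1.28\,n$.
\end{theo}

The idea is to pass to pairs of tasks. The squared $L^2$ distance between $P_G^N$ and $P_{G'}^N$ is the integral of a polynomial of degree $N$ in one scalar, the overlap between two regression functions. Equality of the laws of $n$ examples annihilates all polynomials of degree at most $n$ in this scalar. A moment problem on a function space thereby becomes one on $[-1,1]$.

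The constant $1.28$ cannot be replaced by an arbitrarily large one.

\begin{prop}\label{prop:seven}
If $\rho$ is non-atomic, there are priors $G_n,G_n'$ with $P_{G_n}^n=P_{G_n'}^n$ and $\TV(P_{G_n}^{7n},P_{G_n'}^{7n})\to1$ as $n\to\infty$.
\end{prop}

Closeness in total variation carries over to prediction. For predictors based on $N$ examples and any two priors,
\begin{equation}\label{eq:plugin}
R_G(h_{G'})-R_G(h_G)\le \TV\big(P_G^{N+1},P_{G'}^{N+1}\big)+\TV\big(P_G^{N},P_{G'}^{N}\big).
\end{equation}
This gives the upper bound in our answer to the question of \citet{liyang2026}.

\begin{theo}[Identification regret without shape constraints]\label{theo:regret}
For every $\rho$ and $n\ge1$ we have $\Reg_n(\rho)\le2^{-n/2}$. This guarantee is attained by the Bayes predictor of any prior that reproduces $P_G^n$. If $\rho$ is non-atomic, then
\[
\Reg_n(\rho)\ge 2^{-n-5}\exp\big\{-\sqrt n\,\big(1+2\log(1+\sqrt n)\big)\big\}.
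\]
\end{theo}

Exponential decay therefore owes nothing to monotonicity. The base does depend on the class of functions: the lower bound $2^{-n-o(n)}$, which comes from randomly shifted cosines, exceeds the regret $\beta_\star^{-n}$ for coins by an exponential factor.

\section{Empirical extrapolation from finitely many tasks}\label{sec:empirical}

We now drop the assumption that $P_G^n$ is known. Fix a measurable statistic $F$ of $n+k$ examples with values in $[0,1]$. The main example is the loss $F=(Y_{n+k}-h)^2$ of a predictor based on $n+k-1$ examples. We write $\E_\theta F$ for the mean of $F$ in a task with regression function $\theta$. Proofs are in Supplement~\ref{supp:empirical}.

\subsection{A nearly unbiased estimator for a longer sample}

Our central construction concerns a single task. It replaces the $k$ missing labelled examples by unlabelled ones.

\begin{theo}\label{theo:single}
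Let $k\ge1$, $T\ge16$ and $j\ge5k\log T$ be integers with $L:=Tj\le n$. There is a randomized statistic $W$ of $n$ labelled examples and $4L^2-L$ further independent draws from $\rho$ such that, for every $\rho$ and $\theta$,
\[
|\E_\theta W-\E_\theta F|\le 2\,(12/T)^{j/2},\qquad (\E_\theta W^2)^{1/2}\le4\cdot6^{j}.
\]
The statistic $W$ depends on neither $\rho$ nor $\theta$.
\end{theo}

Raising $T$ lowers the bias at no cost in variance. This is the source of the nearly parametric rates below. A first consequence is a stable version of Theorem~\ref{theo:ident} in terms of the Hellinger distance, defined by $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$.

\begin{coro}\label{coro:stability}
For each $\delta\in(0,1)$ there are constants $c,C>0$, depending only on $\delta$, with the following property. If $0<\varepsilon<1$, $H(P_G^n,P_{G'}^n)\le\varepsilon$ and $1\le k\le c\min\{n,\log(1/\varepsilon)\}$, then
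\[
\TV\big(P_G^{n+k},P_{G'}^{n+k}\big)\le C\big(\varepsilon^{1-\delta}+e^{-cn}\big).
\]
\end{coro}

Together with \eqref{eq:plugin}, the corollary converts any Hellinger guarantee for an estimated prior into a regret guarantee for its Bayes predictor.

\subsection{Learning curves in the compound setting}

With many tasks, the unlabelled covariates can be borrowed from other tasks, as in Algorithm~\ref{algo}. Since Theorem~\ref{theo:single} holds for each $\theta$, no prior is needed.

\begin{theo}[Extrapolation at a nearly parametric rate]\label{theo:compound}
For each $\delta\in(0,1)$ there are constants $c,C>0$, depending only on $\delta$, with the following property. If $1\le k\le c\min\{n,\log m\}$, there is an estimator $\hat\psi$ based on the data \eqref{eq:model} such that, for all $\rho$ and all fixed $\theta_1,\dots,\theta_m$,
\[
\Big\{\E\Big(\hat\psi-\frac1m\sum_{i=1}^m\E_{\theta_i}F\Big)^2\Big\}^{1/2}\le C\big(m^{-(1-\delta)/2}+e^{-cn}\big).
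\]
If the $\theta_i$ are drawn independently from $G$, the same bound holds for estimating $\E_GF$.
\end{theo}

A term that is exponential in $n$ is unavoidable by Theorem~\ref{theo:regret}. Minimizing the estimated risk gives an empirical Bayes predictor.

\begin{coro}\label{coro:select}
Let the $\theta_i$ be drawn independently from $G$, and consider predictors based on $n+k-1$ examples. Let $\delta,c,C$ be as in Theorem~\ref{theo:compound}.
\begin{enumerate}
\item[(a)] Let $\mathcal H$ be a finite class of predictors, let $\eta\in(0,1)$, and put $m'=\lfloor m/\lceil8\log(|\mathcal H|/\eta)\rceil\rfloor$. If $1\le k\le c\min\{n,\log m'\}$, there is a data-driven $\hat h\in\mathcal H$ such that, for all $\rho$ and $G$, with probability at least $1-\eta$,
\[
R_G(\hat h)-\min_{h\in\mathcal H}R_G(h)\le4C\big((m')^{-(1-\delta)/2}+e^{-cn}\big).
\]
\item[(b)] If the $\sigma$-field of $\mathcal X$ is countably generated and $1\le k\le cn$, there are data-driven predictors $\hat h_m$ such that, for all $\rho$ and $G$,
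\[
\limsup_{m\to\infty}\ \E R_G(\hat h_m)-R_G(h_G)\le4Ce^{-cn}.
\]
\end{enumerate}
\end{coro}

\subsection{The horizon cannot be extended}

The range of $k$ in Theorem~\ref{theo:compound} is optimal up to the constant, even when $\rho$ is known.

\begin{theo}\label{theo:lower}
Let $\rho$ be non-atomic and $k\ge\min\{100n,\ \log_2m+8\}$. There are priors $G_0,G_1$ and predictors $h_0,h_1$ based on $n+k-1$ examples with the following properties.
\begin{enumerate}
\item[(a)] Every estimator of $R_G(h_1)$ has mean absolute error at least $1/7$ for some $G\in\{G_0,G_1\}$.
\item[(b)] Every data-driven $\hat h\in\{h_0,h_1\}$ satisfies $\E R_G(\hat h)-\min\{R_G(h_0),R_G(h_1)\}\ge1/20$ for some $G\in\{G_0,G_1\}$.
\end{enumerate}
\end{theo}

\section{Results for other label spaces}\label{sec:other}

Suppose more generally that the observations of a task are independent draws from a law $P_\theta$ on an arbitrary space. The one-step bound extends in two directions; see Supplement~\ref{supp:other} for the proof.

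\begin{prop}\label{prop:other}
Suppose that $P_G^n=P_{G'}^n$.
\begin{enumerate}
\item[(a)] If $\int(dP_\theta/dQ)^2dQ\le b$ for some probability measure $Q$ and all $\theta$, then $\TV(P_G^{n+1},P_{G'}^{n+1})^2\le2(b/4)^{n+1}$.
\item[(b)] If $P_\theta\ge\beta Q$ for some probability measure $Q$ and all $\theta$, then $\TV(P_G^{n+1},P_{G'}^{n+1})\le(1-\beta)^{n+1}$.
\end{enumerate}
\end{prop}

Part (a) covers arbitrary ternary labels, with $b=3$. Part (b) covers any number of classes under uniform label noise, as well as Gaussian regression with uniformly bounded regression functions and a common variance.

Some restriction on the labels is necessary. Let $X$ be uniform on a finite field $\F_q$, and let $Y=\theta(X)\in\F_q$. Take $\theta$ to be a uniformly random polynomial of degree less than $n$ under $G$, and a uniformly random function under $G'$. Then $P_G^n=P_{G'}^n$. Given $n+1$ distinct covariates, the two laws of the labels are at distance $1-1/q$. Hence $\TV(P_G^{n+1},P_{G'}^{n+1})\to1$ as $q\to\infty$.

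\section{Discussion}

For binary regression with a shared covariate law, the failure of identification in empirical Bayes is exponentially mild whatever the regression functions are. Short tasks also determine how any algorithm performs on somewhat longer ones, up to the horizon \eqref{eq:horizon}. Three matters remain open.
\begin{enumerate}
\item \textbf{Constants.} The base of the identification regret lies between $\sqrt2$ and $2$, and the largest length determined by $P_G^n$ lies between $1.28n$ and $7n$. We have not closed either gap. Nor do we address the conjecture of \citet{liyang2026} that the base for monotone maps is $\beta_\star$.
\item \textbf{Four or more classes.} We do not know whether the loss is exponentially small for noiseless labels with a fixed number $q\ge4$ of classes.
\item \textbf{Computation.} Step 3 of Algorithm~\ref{algo} is a finite convex feasibility problem, but it has constraints for every labelling of the population. Our results concern what the data determine, and a practical implementation would need further ideas.
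\end{enumerate}

\appendix

\section{Conventions for the proofs}

A prior is the law of a jointly measurable random function, so Fubini's theorem applies throughout. For a signed measure $\sigma$, we write $\|\sigma\|$ for the total mass of $|\sigma|$; thus $\|G-G'\|\le2$. We put $[N]=\{1,\dots,N\}$.

Except in the constructions over $\F_2$, we recode labels as $y\in\{-1,1\}$ and put $g_\theta=2\theta-1$. With respect to $Q=\rho\otimes\mathrm{Unif}\{-1,1\}$, one example then has density $f_\theta(x,y)=1+y\,g_\theta(x)$. Norms and inner products refer to products of $Q$ or of $\rho$.

We use the standard bounds $\sum_{i\le k}\binom Ni\le(eN/k)^k$ for $1\le k\le N$, and $\sum_{i\le k}\binom Ni\le2^{N\mathsf h(k/N)}$ for $k\le N/2$, where $\mathsf h$ is the binary entropy in bits. If $\rho$ is non-atomic, some measurable function of $X\sim\rho$ is uniform on $[0,1]$. We may therefore carry out the lower bound constructions on an interval or on a finite set.

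\section{Proofs for Section~\ref{sec:oracle}}\label{supp:oracle}

\subsection{Proof of Theorem~\ref{theo:ident}}

Let $\sigma=G-G'$, and let $D_d=\int f_\theta^{\otimes d}\,d\sigma(\theta)$ be the density of $P_G^d-P_{G'}^d$. Define the overlap $u(\theta,\theta')=\int g_\theta g_{\theta'}\,d\rho\in[-1,1]$. Since $\langle f_\theta,f_{\theta'}\rangle=1+u$,
\begin{equation}\label{eq:pairs}
\|D_d\|_2^2=\iint(1+u)^d\,d\sigma\,d\sigma .
\end{equation}
The left-hand side vanishes for $0\le d\le n$. Hence $\iint p(u)\,d\sigma\,d\sigma=0$ for every polynomial $p$ of degree at most $n$.

Let $\mathsf T_r$ be the Chebyshev polynomials, so that $\mathsf T_r(\cos\phi)=\cos r\phi$. Expanding $(1+\cos\phi)^N=2^{-N}(e^{\mathrm i\phi/2}+e^{-\mathrm i\phi/2})^{2N}$ gives
\[
(1+u)^N=2^{-N}\binom{2N}{N}+2^{1-N}\sum_{r=1}^N\binom{2N}{N-r}\mathsf T_r(u).
\]
Only the terms with $r>n$ contribute to \eqref{eq:pairs}, and $|\mathsf T_r|\le1$ on $[-1,1]$. Therefore $\|D_N\|_2^2\le4\cdot2^{1-N}\sum_{i<k}\binom{2N}{i}$. Since $\TV=\frac12\|D_N\|_1\le\frac12\|D_N\|_2$, this proves \eqref{eq:ident}.

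If $N\le1.28n$, then $k/(2N)\le7/64$, and $\mathsf h(7/64)<0.4981$. The bound is then at most $2^{1-N+0.9962N}\le2^{1-N/300}$. \qed

\subsection{Proof of Proposition~\ref{prop:seven}}

We record the construction separately, because it is used again later.

\begin{lemm}\label{lemm:code}
Suppose that $\sum_{i<n}\binom Mi<2^d$, and let $X$ be uniform on $[M]$. There are $v(1),\dots,v(M)\in\F_2^d$ such that the following priors satisfy $P_{G_0}^n=P_{G_1}^n$. Under $G_0$, the function $\theta$ is uniform on $\{0,1\}^M$. Under $G_1$, it is $\theta(x)=\langle w,v(x)\rangle$ with $w$ uniform on $\F_2^d$.
\end{lemm}

\begin{proof}
Choose the vectors one at a time, avoiding all sums of at most $n-1$ earlier vectors. The hypothesis guarantees that this is possible. Any $n$ of the vectors are then linearly independent. Under both priors, the values of $\theta$ at up to $n$ distinct points are thus independent fair bits.
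\end{proof}

Take $M=8n$ and $d=\lceil4.4n\rceil$. The lemma applies because $8\mathsf h(1/8)<4.35$. Let $S$ be the number of distinct covariates among $7n$ examples. Its variance is $O(n)$, so $S/n\to8(1-e^{-7/8})>4.6$ in probability. Consider the event that the labels agree with $\langle w,v(\cdot)\rangle$ for some $w$. It has probability one under $G_1$. Under $G_0$, its probability given the covariates is at most $2^{d-S}$, which tends to zero in probability. \qed

\subsection{Proof of \eqref{eq:plugin} and of Theorem~\ref{theo:regret}}

Let $\tilde P$ be the law under which $(Z_1,\dots,Z_N,X_{N+1})$ is generated from $G$ and the last label is generated from $h_{G'}$. Then
\[
R_G(h_{G'})-R_G(h_G)=\E_G(h_{G'}-h_G)^2\le\E_G|h_{G'}-h_G|=\TV(P_G^{N+1},\tilde P).
\]
Moreover $\TV(P_{G'}^{N+1},\tilde P)=\TV(P_{G'}^N,P_G^N)$, so the triangle inequality gives \eqref{eq:plugin}. The upper bound in Theorem~\ref{theo:regret} follows from \eqref{eq:plugin} with $N=n$ and Theorem~\ref{theo:ident} with $k=1$.

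For the lower bound, let $X$ be uniform on $[0,2\pi)$ and let $\theta_t(x)=\{1+\cos(t-x)\}/2$. Under $G_\pm$, give $t\in[0,2\pi)$ the density $\{1\pm\cos((n+1)t)\}/(2\pi)$. The likelihood of $n$ labels,
\[
\lambda(t)=\prod_{l=1}^n\frac{1+y_l\cos(t-x_l)}2,
\]
is a trigonometric polynomial of degree $n$. Both priors therefore give the labels the conditional probability $p=(2\pi)^{-1}\int_0^{2\pi}\lambda(t)\,dt$, and $P_{G_+}^n=P_{G_-}^n$.

The coefficient of $e^{\mathrm i(n+1)t}$ in $\lambda(t)\theta_t(x_{n+1})$ is $4^{-n-1}y_1\cdots y_ne^{-\mathrm i(x_1+\dots+x_{n+1})}$. Hence
\[
h_{G_+}-h_{G_-}=2\cdot4^{-n-1}\,y_1\cdots y_n\cos(x_1+\dots+x_{n+1})/p .
\]
For any $h$, the average of its two excess risks is at least $\frac14\E(h_{G_+}-h_{G_-})^2$. Integrating over $x_{n+1}$ and summing over the labels gives
\begin{equation}\label{eq:coslower}
\Reg_n(\rho)\ge2^{-5}\,8^{-n}\,\E_{Q^{\otimes n}}[1/p].
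\end{equation}

Under $Q^{\otimes n}$, the points $\zeta_l=y_le^{-\mathrm ix_l}$ are independent and uniform on the unit circle. Also $p\le4^{-n}\Pi^2$, where $\Pi=\max_{|z|=1}\prod_l|1+\zeta_lz|$. For $0<r<1$ and $|w|=1$ we have $|1+rw|^2-r|1+w|^2=(1-r)^2\ge0$. Expanding $\log(1+r\zeta_lz)$ in a power series therefore gives
\[
\log\Pi\le\frac n2\log\frac1r+\sum_{s\ge1}\frac{r^s}{s}\Big|\sum_{l=1}^n\zeta_l^s\Big| .
\]
Each power sum has expected modulus at most $\sqrt n$. With $r=1/(1+n^{-1/2})$ we obtain $\E\log\Pi\le\sqrt n/2+\sqrt n\log(1+\sqrt n)$. By Jensen's inequality, $\E[1/p]\ge4^n\exp(-2\E\log\Pi)$. Substituting this in \eqref{eq:coslower} completes the proof. \qed

\section{Proofs for Section~\ref{sec:empirical}}\label{supp:empirical}

\subsection{Extrapolation in a finite population}

In this subsection and the next, $k,T,j$ and $L=Tj$ are as in Theorem~\ref{theo:single}, and $N=L+k$. We put
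\[
b=(12/T)^{j/2},\qquad A=2\cdot6^j .
\]
Let the covariate $a$ be uniform on $[M]$. For a labelling $\xi\in\{-1,1\}^M$, let $\E_\xi$ denote expectation over independent examples $(a_l,y_l)$ with $y_l=\xi_{a_l}$. For a signed measure $\sigma$ on labellings, define
\[
D_d(a,y)=\sum_\xi\sigma_\xi\prod_{l=1}^d(1+y_l\xi_{a_l}),\qquad
\mu_d(a)=\sum_\xi\sigma_\xi\prod_{l=1}^d\xi_{a_l},
\]
and let $\varepsilon(\sigma)=\max\{\|D_L\|_1,\|\mu_0\|_2,\dots,\|\mu_L\|_2\}$.

\begin{lemm}\label{lemm:core}
For every $M$ and $\sigma$, we have $\|D_N\|_1\le b\|\sigma\|+A\,\varepsilon(\sigma)$.
\end{lemm}

\begin{proof}
\textbf{Step 1 (reduction to the top moments).} Let $B=\sum_{i\le k}\binom Ni$. Expand
\[
D_N(a,y)=\sum_{S\subseteq[N]}\mu_{|S|}(a_S)\prod_{l\in S}y_l .
\]
The terms are orthogonal. Those with $|S|>L$ therefore have a sum whose $L^2$ norm, and hence whose $L^1$ norm, is at most $\sqrt B\max_{L<d\le N}\|\mu_d\|_2$.

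Group the remaining terms according to the set $J$ of the $k$ smallest elements of $[N]\setminus S$. With $t=\max J$, the terms of one group add up to
\[
\sum_\xi\sigma_\xi\prod_{l\in[t]\setminus J}y_l\xi_{a_l}\prod_{l>t}(1+y_l\xi_{a_l}).
\]
This function is obtained from $D_L$, evaluated in the variables outside $J$, by taking the odd part in each $y_l$ with $l\in[t]\setminus J$. Taking an odd part does not increase the $L^1$ norm. There are $\binom Nk\le B$ groups, so
\begin{equation}\label{eq:step1}
\|D_N\|_1\le\sqrt B\max_{L<d\le N}\|\mu_d\|_2+B\,\varepsilon(\sigma).
\end{equation}

\textbf{Step 2 (the top moments).} Let $u=M^{-1}\sum_a\xi_a\xi'_a\in[-1,1]$. For every $d\ge0$,
\begin{equation}\label{eq:mupairs}
\|\mu_d\|_2^2=\sum_{\xi,\xi'}\sigma_\xi\sigma_{\xi'}u^d .
\end{equation}
Fix $L<d\le N$ and define
\[
p_d(u)=u^{d-4j}\sum_{i<j}\binom{2j}{i}(u^2-1)^i .
\]
Its degree is $d-2j-2\le L$, because $k\le j$. The absolute values of its coefficients sum to at most $\sum_i\binom{2j}i2^i=9^j$.

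The sum in $p_d$ is the Taylor polynomial of degree $j-1$ of $w^{2j}$ at $w=1$, evaluated at $w=u^2$. Lagrange's remainder is at most $\binom{2j}{j}(1-w)^j\le4^j(1-w)^j$ on $[0,1]$. Write $v=1-u^2$. Since $d-4j\ge Tj/2$, we have $|u|^{d-4j}\le e^{-vTj/4}$, and so
\[
|u^d-p_d(u)|\le\big(4v\,e^{-vT/4}\big)^j\le\Big(\frac{16}{eT}\Big)^j\le\Big(\frac6T\Big)^j .
\]
Applying \eqref{eq:mupairs} to $u^d$ and to each monomial of $p_d$ yields
\begin{equation}\label{eq:step2}
\|\mu_d\|_2^2\le(6/T)^j\|\sigma\|^2+9^j\varepsilon(\sigma)^2 .
\end{equation}

\textbf{Step 3 (the size of $B$).} We have $N\le(T+1)j$ and $k/j\le1/(5\log T)$. The function $x\mapsto x\log\{e(T+1)/x\}$ is increasing on $(0,1]$. Hence
\[
\log B\le k\log\frac{e(T+1)j}{k}\le\frac{j\log\{5e(T+1)\log T\}}{5\log T}\le\frac{3j}5,
\]
where we used $5e\le T$ and $(T+1)\log T\le T^2$. Thus $B\le2^j$. Combining \eqref{eq:step1} and \eqref{eq:step2} gives
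\[
\|D_N\|_1\le(12/T)^{j/2}\|\sigma\|+(2^{j/2}3^j+2^j)\,\varepsilon(\sigma),
\]
which implies the claim.
\end{proof}

\begin{lemm}\label{lemm:kernel}
For every $\Phi:([M]\times\{-1,1\})^N\to[-1,1]$ there is a real function $K$ on $([M]\times\{-1,1\})^L$ such that
\[
|\E_\xi K-\E_\xi\Phi|\le b\quad\text{and}\quad\E_\xi K^2\le A^2\qquad\text{for all }\xi\in\{-1,1\}^M .
\]
The function $K$ can be chosen to depend measurably on $\Phi$.
\end{lemm}

\begin{proof}
Let $\mathcal K$ consist of the functions $K$ with $\max_\xi\E_\xi K^2\le A^2$ that vanish on samples consistent with no labelling. This set is convex and compact. So is the set of vectors $(\E_\xi K+e_\xi)_\xi$ with $K\in\mathcal K$ and $\max_\xi|e_\xi|\le b$. If the latter set did not contain $(\E_\xi\Phi)_\xi$, a separating hyperplane would give a $\sigma$ with
\begin{equation}\label{eq:sep}
\langle\Phi,D_N\rangle>b\|\sigma\|+\sup_{K\in\mathcal K}\langle K,D_L\rangle .
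\end{equation}
Consider the functions $\operatorname{sign}(D_L)$ and $y_1\cdots y_d\,\mu_d(a_1,\dots,a_d)/\|\mu_d\|_2$, for those $d\le L$ with $\mu_d\ne0$. Each has second moment at most one under every $\xi$. Their inner products with $D_L$ are $\|D_L\|_1$ and $\|\mu_d\|_2$, respectively. Setting them to zero on inconsistent samples changes neither fact. The supremum in \eqref{eq:sep} is thus at least $A\,\varepsilon(\sigma)$. Since $\langle\Phi,D_N\rangle\le\|D_N\|_1$, this contradicts Lemma~\ref{lemm:core}.

The admissible $K\in\mathcal K$ form a nonempty compact convex set whose graph, as a function of $\Phi$, is closed. Its element of least Euclidean norm is a Borel function of $\Phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:single}}

Let $M=4L^2$ and $U=(Z_1,\dots,Z_{n-L})$. Put the last $L$ covariates of the task and the $M-L$ unlabelled covariates in uniformly random order, and call them $V_1,\dots,V_M$. Let $I_1,\dots,I_L$ be the positions of the labelled ones.

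For the analysis, attach to each unlabelled covariate an unobserved label drawn according to $\theta$, and let $\xi_a$ be the label of $V_a$. The pairs $(V_a,\xi_a)$ are independent examples from the task. The vector $I$ is a uniformly random tuple of distinct indices, and $U$, $(V,\xi)$ and $I$ are independent.

Since $N\le2L$, the probability $p_0$ that $N$ independent uniform draws from $[M]$ are distinct satisfies $p_0\ge1-N^2/(2M)\ge1/2$. Define
\[
\Phi\big((a_l,y_l)_{l\le N}\big)=F\big(U,(V_{a_l},y_l)_{l\le N}\big)\,\mathbf 1\{a_1,\dots,a_N\text{ are distinct}\}.
\]
This function is determined by the observed $(U,V)$. Distinct indices give independent examples, so
\begin{equation}\label{eq:target}
\E_\theta\big[\E_\xi\Phi\big]=p_0\,\E_\theta F .
\end{equation}
Let $K$ be the function that Lemma~\ref{lemm:kernel} assigns to $\Phi$.

It remains to evaluate $K$ using only observed labels. Draw $L$ independent uniform elements of $[M]$. For each $r$, replace all occurrences of the $r$-th distinct value, in order of first appearance, by $I_r$. Call the result $\alpha_1,\dots,\alpha_L$. It has the same pattern of ties as the original draws, and its distinct values are uniformly distributed given this pattern. So the $\alpha_l$ are independent and uniform on $[M]$, and they are independent of $(U,V,\xi)$. All the labels $\xi_{\alpha_l}$ are observed. Set
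\[
W=p_0^{-1}K\big((\alpha_l,\xi_{\alpha_l})_{l\le L}\big).
\]
Given $(U,V,\xi)$, the mean of $W$ is within $2b$ of $p_0^{-1}\E_\xi\Phi$, and its second moment is at most $4A^2$. Taking expectations and using \eqref{eq:target} proves the theorem. \qed

\subsection{Proof of Corollary~\ref{coro:stability} and Theorem~\ref{theo:compound}}

\textbf{Choice of parameters.} Fix an integer $T\ge81^{1/\delta}$. For $\ell>0$, let
\[
j=\big\lfloor\min\{2\ell/\log T,\ n/T\}\big\rfloor .
\]
Then $Tj\le n$. If $1\le k\le c\min\{n,2\ell\}$ with $c\le1/(6T\log T)$, the minimum above is at least $6k\log T$. Hence $j\ge5k\log T$, and Theorem~\ref{theo:single} applies. For such $c$ we also have
\begin{equation}\label{eq:tuning}
9^j\le e^{\delta\ell},\qquad (12/T)^{j/2}\le\sqrt T\,\big(e^{-(1-\delta)\ell}+e^{-cn}\big).
\end{equation}
The first inequality uses $2\log9\le\delta\log T$. The second uses $\log12\le\delta\log T$ and $c\le\log(T/12)/(2T)$.

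\textbf{Corollary~\ref{coro:stability}.} Take $\ell=\log(1/\varepsilon)$, and let $F$ be the indicator of an event. The unlabelled covariates and the randomization are independent of the labelled examples and have the same law under $G$ and $G'$. So the densities $p,p'$ of the inputs of $W$ under the two priors are at Hellinger distance at most $\varepsilon$. By the Cauchy--Schwarz inequality,
\[
|\E_GW-\E_{G'}W|\le\int|W|\big(\sqrt p+\sqrt{p'}\big)\big|\sqrt p-\sqrt{p'}\big|\le8\cdot6^j\varepsilon .
\]
Therefore $|\E_GF-\E_{G'}F|\le4(12/T)^{j/2}+8\cdot6^j\varepsilon$, and \eqref{eq:tuning} gives the claim.

\textbf{Theorem~\ref{theo:compound}.} Take $\ell=\frac12\log m$. Then $L\le T\log m$, so $m\ge4L$ unless $m$ is bounded in terms of $\delta$. In that case the theorem holds trivially for a large enough $C$.

Split the tasks into groups with sizes in $[4L,8L)$. The other members of a task's group supply at least $(4L-1)L$ covariates, independent of that task's data. Form the statistic $W_i$ of Theorem~\ref{theo:single} for each task $i$, and let $\hat\psi=m^{-1}\sum_iW_i$. Its bias is at most $2(12/T)^{j/2}$. Different groups are independent, so
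\[
\operatorname{Var}(\hat\psi)\le\frac1{m^2}\sum_{\text{groups }\Gamma}|\Gamma|^2\cdot16\cdot36^j\le\frac{128\,Tj\,36^j}{m}\le\frac{128\,T\,81^j}m .
\]
The first assertion now follows from \eqref{eq:tuning}. If the $\theta_i$ are drawn from $G$, then $m^{-1}\sum_i\E_{\theta_i}F$ has mean $\E_GF$ and variance at most $1/(4m)$. The second assertion follows after enlarging $C$. \qed

\subsection{Proof of Corollary~\ref{coro:select}}

(a) Form $s=\lceil8\log(|\mathcal H|/\eta)\rceil$ disjoint batches of $m'$ tasks. For each $h\in\mathcal H$, apply Theorem~\ref{theo:compound} to the loss of $h$ in every batch, and take a median of the $s$ estimates. Let $r$ be the bound of that theorem for $m'$ tasks. By Markov's inequality, each batch estimate is within $2r$ of $R_G(h)$ with probability at least $3/4$. By Hoeffding's inequality, the median is within $2r$ with probability at least $1-e^{-s/8}\ge1-\eta/|\mathcal H|$. When this holds for all $h$, a minimizer of the medians has excess risk at most $4r$.

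(b) Fix a countable algebra that generates the $\sigma$-field on the inputs of a predictor. The simple functions on this algebra with rational values in $[0,1]$ form a countable family. Under every probability measure, this family is dense in $L^2$ among all predictors. Apply (a) to its first $m$ members with $\eta=1/m$. Then $m'\to\infty$, and the least risk in the class tends to $R_G(h_G)$. \qed

\subsection{Proof of Theorem~\ref{theo:lower}}

We use one of two constructions. Each specifies a map $v$ from covariates to $\F_2^d$, a number $s\le n+k-1$, and a prior $G_0$. In both, $G_1$ is the law of $\theta=\langle w,v(\cdot)\rangle$ with $w$ uniform on $\F_2^d$. Let $X^*$ be the covariate whose label is to be predicted, and let $E$ be the event that $v(X^*)$ lies in the span of $v(X_1),\dots,v(X_s)$.

\textbf{The case $k\ge\log_2m+8$.} Let $d=n+\lceil\log_2m\rceil+3$ and $s=d+3$. Let $v(X)$ be uniform on $\F_2^d$, and let $G_0$ be the point mass at $\theta\equiv1/2$. The $n$ vectors of one task are linearly dependent with probability at most $2^{n-d}$. When they are independent, the labels are independent fair bits under both priors. So the two laws of the entire data set are at total variation distance at most $m2^{n-d}\le1/8$. Moreover, $s$ uniform vectors fail to span $\F_2^d$ with probability at most $2^{d-s}$, so $\mathbb P(E^c)\le1/8$. Under $G_0$, the label of $X^*$ is a fair bit independent of everything else.

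\textbf{The case $k\ge100n$.} Take $v$ and $G_0$ from Lemma~\ref{lemm:code} with $M=1024n$ and $d=12n$. The lemma applies because $1024e<2^{12}$. The two laws of the data are identical. Let $s=96n$. Among $s+1$ vectors in $\F_2^d$, at most $d$ lie outside the span of the others. Exchangeability therefore gives $\mathbb P(E^c)\le d/(s+1)\le1/8$. With probability at least $1-s/M\ge7/8$, the covariate $X^*$ differs from $X_1,\dots,X_s$. On that event its label is, under $G_0$, a fair bit independent of the first $s$ examples.

\textbf{Conclusion in both cases.} Let $h_0\equiv1/2$, which has risk $1/4$ under every prior. Off $E$, let $h_1=1/2$. On $E$, write $v(X^*)$ as a sum of some of $v(X_1),\dots,v(X_s)$ by a fixed rule, and let $h_1$ be the sum of the corresponding labels modulo two. This prediction is correct under $G_1$. Hence
\[
R_{G_1}(h_1)\le\frac18\cdot\frac14=\frac1{32},\qquad R_{G_0}(h_1)\ge\frac34\cdot\frac12=\frac38 .
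\]

The two laws of the data have overlap $\int\min\{dP,dP'\}\ge7/8$. For any estimator of $R_G(h_1)$, the two mean absolute errors therefore sum to at least $\frac78\cdot\frac{11}{32}>\frac27$, which proves (a). The better predictor is $h_0$ under $G_0$ and $h_1$ under $G_1$, each time by a margin of at least $1/8$. Any rule picks the worse one with probability at least $7/16$ under one of the priors. Since $7/128>1/20$, this proves (b). \qed

\section{Proof of Proposition~\ref{prop:other} in Section~\ref{sec:other}}\label{supp:other}

Let $\sigma=G-G'$.

(a) Put $f_\theta=dP_\theta/dQ$ and $t=\langle f_\theta,f_{\theta'}\rangle\in[0,b]$. As in \eqref{eq:pairs}, we have $\|D_d\|_2^2=\iint t^d\,d\sigma\,d\sigma$, and this vanishes for $d\le n$. In the formula for $d=n+1$ we may therefore replace $t^{n+1}$ by the monic polynomial $2(b/4)^{n+1}\mathsf T_{n+1}(2t/b-1)$. This gives $\|D_{n+1}\|_2^2\le8(b/4)^{n+1}$, and the claim follows from $\TV\le\frac12\|D_{n+1}\|_2$.

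(b) Expand $(P_\theta-\beta Q)^{\otimes(n+1)}$. Every term other than $P_\theta^{\otimes(n+1)}$ contains at most $n$ factors $P_\theta$, so it integrates to zero against $\sigma$. Hence
\[
P_G^{n+1}-P_{G'}^{n+1}=\int(P_\theta-\beta Q)^{\otimes(n+1)}\,d\sigma(\theta).
\]
The right-hand side is a difference of two positive measures, each of mass $(1-\beta)^{n+1}$. \qed

\end{document}
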